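\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \A {\mathcal{A}}
\def \B {\mathcal{B}}
\def \D {\mathcal{D}}
\def \E {\mathcal{E}}
\def \F {\mathcal{F}}
\def \G {\mathcal{G}}
\def \U {\mathcal{U}}
\def \V {\mathcal{V}}
\def \leq {\leqslant}
\def \geq {\geqslant}
\def \ua {^{\,\uparrow}}
\def \da {^{\,\downarrow}}

\title{Maximising pairs of families with large intersections\\ and small unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\F$ and $\G$ of subsets of $\{1,\ldots,n\}$ are cross-$(t,s)$ if $|F \cap G| \geq t$ and $|F \cup G| \leq n-s$ for all $F \in \F$ and $G \in \G$. Frankl and Kupavskii conjectured that the maximum of $|\F||\G|$ is attained with $\F=\G$. We prove this whenever $n-t-s$ is even, and show that it is false without the parity assumption. The proof rests on a `two-sided' isoperimetric theorem for product measures, which is sharp for all $n$, $t$ and $s$ and for families of every measure. For the analogous problem on words over three or more letters we determine the maximum product in all cases. This also solves an intersection problem of Frankl and Kupavskii for a single family of words, under the corresponding parity assumption.
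\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $t$ and $s$ be positive integers with $t+s \leq n$. Families $\F,\G \subseteq 2^{[n]}$ are \emph{cross-$t$-intersecting} if $|F \cap G| \geq t$ for all $F \in \F$ and $G \in \G$. They are \emph{cross-$(t,s)$} if in addition $|F \cup G| \leq n-s$ for all such $F$ and $G$. Define
\begin{align*}
c(n,t,s)&=\max\{|\F||\G| : \text{$\F$ and $\G$ are cross-$(t,s)$}\},\\
m(n,t,s)&=\max\{|\F| : \text{$\F$ and $\F$ are cross-$(t,s)$}\}.
\end{align*}
Clearly $c(n,t,s) \geq m(n,t,s)^2$, and Frankl and Kupavskii \cite[Conjecture 3]{FraKup1} conjectured that equality holds. Our aim is to settle this conjecture. We give the results first and their background afterwards.

It helps to work in a wider setting. For points $x$ and $y$ of a product of $n$ finite chains, let $d(x,y)=|\{i:x_i>y_i\}|$. Subsets $\A$ and $\B$ of the product are \emph{$(t,s)$-incomparable} if $d(x,y) \geq t$ and $d(y,x) \geq s$ for all $x \in \A$ and $y \in \B$. Identifying $2^{[n]}$ with $\{0,1\}^n$, the families $\F$ and $\G$ are cross-$(t,s)$ exactly when $\F$ and $\{[n] \setminus G:G \in \G\}$ are $(t,s)$-incomparable. Write
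\[T_p(q,j)=\sum_{i=0}^{j}\binom{q}{i}p^{q-i}(1-p)^i\]
for the probability of at most $j$ failures in $q$ independent trials with success probability $p$. Our first result describes how large two $(t,s)$-incomparable sets can be.

\begin{theorem}\label{T:iso}
Let $\mu$ be a product probability measure on a product of $n$ finite chains, and let $\A$ and $\B$ be $(t,s)$-incomparable. There are $p,p' \in [0,1]$ and nonnegative integers $j,j',h,h'$ with sum at most $n-t-s$ such that
\begin{align*}
\mu(\A) &\leq T_p(t+j+j',j)\,T_{p'}(s+h+h',h),\\
\mu(\B) &\leq T_{1-p}(t+j+j',j')\,T_{1-p'}(s+h+h',h').
\end{align*}
For every choice of these parameters, both bounds are attained by some $(t,s)$-incomparable pair under some product measure on $\{0,1\}^n$.
\end{theorem}

For the uniform measure this gives the following asymptotic answer, in which $\Phi$ is the standard normal distribution function.

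\begin{corollary}\label{C:normal}
Let $\alpha,\beta,\tau,\sigma>0$, and suppose that $t/\sqrt n \to \tau$ and $s/\sqrt n \to \sigma$ as $n \to \infty$. There are cross-$(t,s)$ families with $|\F| \geq (\alpha-o(1))2^n$ and $|\G| \geq (\beta-o(1))2^n$ if and only if, for some $\theta \in (0,1)$ and $x,y \in \mathbb{R}$,
\[\alpha \leq \Phi\Bigl(x-\tfrac{\tau}{\sqrt\theta}\Bigr)\Phi\Bigl(y-\tfrac{\sigma}{\sqrt{1-\theta}}\Bigr) \quad\text{and}\quad \beta \leq \Phi\Bigl(-x-\tfrac{\tau}{\sqrt\theta}\Bigr)\Phi\Bigl(-y-\tfrac{\sigma}{\sqrt{1-\theta}}\Bigr).\]
\end{corollary}

We now return to the conjecture. Write $\binom{q}{\leq j}=\sum_{i=0}^j\binom qi$ and, when $n-t-s$ is even, put
\[M(n,t,s)=\max\left\{\binom{t+2j}{\leq j}\binom{s+2h}{\leq h}: j,h \geq 0 \text{ and } 2j+2h=n-t-s\right\}.\]
We have $m(n,t,s) \geq M(n,t,s)$. To see this, take the sets that omit at most $j$ of the first $t+2j$ elements and contain at most $h$ of the last $s+2h$.

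\begin{theorem}\label{T:product}
Let $n$, $t$ and $s$ be positive integers with $t+s \leq n$, and let $r=\min\{t,s\}$.
\begin{itemize}
\item[\textup{(i)}] If $n-t-s$ is even, then $c(n,t,s)=m(n,t,s)^2=M(n,t,s)^2$.
\item[\textup{(ii)}] If $n-t-s$ is odd, then
\[\frac{r+2}{r+3} \leq \frac{c(n,t,s)}{M(n-1,t,s)\,M(n+1,t,s)} \leq 1.\]
\item[\textup{(iii)}] For each fixed odd value of $n-t-s$, we have $c(n,t,s)>m(n,t,s)^2$ whenever $n$ is sufficiently large.
\end{itemize}
\end{theorem}

Our last result concerns larger alphabets. Let $\mathbf t=(t_1,\ldots,t_k)$ be a vector of nonnegative integers. Families $\F,\G \subseteq [k]^n$ are \emph{cross-$\mathbf t$-intersecting} if, for all $x \in \F$, $y \in \G$ and $a \in [k]$, there are at least $t_a$ positions $i$ with $x_i=y_i=a$. When $\F=\G$ we call $\F$ \emph{$\mathbf t$-intersecting}. To obtain an example, choose nonnegative integers $j_a,j'_a$ and disjoint sets $Q_a \subseteq [n]$ with $|Q_a|=t_a+j_a+j'_a$. Let $\F$ consist of the words that, for each $a$, differ from $a$ in at most $j_a$ positions of $Q_a$. Define $\G$ in the same way from the $j'_a$. We call $(\F,\G)$ a \emph{block pair}.

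\begin{theorem}\label{T:words}
Let $k \geq 3$ and $n \geq t_1+\cdots+t_k$. The maximum of $|\F||\G|$ over cross-$\mathbf t$-intersecting families in $[k]^n$ is attained by a block pair. If $n-t_1-\cdots-t_k$ is even, then it is attained by a block pair with $\F=\G$, and this family is a largest $\mathbf t$-intersecting family.
\end{theorem}

These results connect three lines of work. The first is the intersection--union problem. Katona \cite{Kat} found the largest $t$-intersecting subfamily of $2^{[n]}$, and Matsumoto and Tokushige \cite{MatTok} found the largest product for two cross-$t$-intersecting families. Frankl conjectured that $m(n,t,s)$ is attained by imposing the two conditions on disjoint parts of the ground set, and proved this for $\min\{t,s\}=1$ \cite{Fra}. Cases with $n-t-s$ small are surveyed in \cite{FraKup2}. Recently Chang, Frankl and Wang \cite{ChaFraWan} proved Frankl's conjecture for $n$ sufficiently large in terms of $t$ and $s$. Theorem~\ref{T:product}(i) is a statement about two families, and needs no assumption on the relative sizes of $n$, $t$ and $s$.

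The second concerns cross-Sperner families, which are the $(1,1)$-incomparable ones. Seymour \cite{Sey} showed that they satisfy $\sqrt{|\A|}+\sqrt{|\B|} \leq 2^{n/2}$. This gives the conjecture of Frankl and Kupavskii for $t=s=1$. Gowty, Horsley and Mammoliti \cite{GowHorMam} found the exact maximum of $|\B|$ for every value of $|\A|$, and our approach is based on theirs. They replace a family by its upward and downward closures and apply one local operation to both closures at once. In the families this produces, the two closures depend on disjoint sets of coordinates. We aim for the same separation. Their shifts can change the sizes of sets and do not preserve $(t,s)$-incomparability in general, so we use a different operation, which changes the measure of one coordinate. What remains after the separation is essentially the isoperimetric problem for Hamming graphs, whose continuous version was solved by Harper \cite{Har}.

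The third is the study of $\mathbf t$-intersecting words. Frankl and Kupavskii \cite{FraKup2} determined the maximum size of such a family for $k \geq 3$ when $n \geq \sum_a\bigl(t_a+2\lceil\frac{t_a-k+1}{k-2}\rceil\bigr)$. In that range there is room for every letter to have its own optimal block. Theorem~\ref{T:words} also covers the range in which the letters compete for positions.

Section~\ref{S:prelim} contains the inequalities for binomial distributions that we need. In Section~\ref{S:reweight} we develop the reweighting operation, and in Section~\ref{S:iso} we use it to prove Theorem~\ref{T:iso} and Corollary~\ref{C:normal}. Theorems~\ref{T:product} and~\ref{T:words} are proved in Sections~\ref{S:product} and~\ref{S:words}. Section~\ref{S:conc} records what is left open.

\section{Preliminaries}\label{S:prelim}

For $t \geq 1$, $j \geq 0$ and $0<p<1$, let $w_{t,p}(j)=T_p(t+2j,j)$, and abbreviate $w_{t,1/2}$ to $w_t$. Our first lemma will let us return to the uniform measure after reweighting.

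\begin{lemma}\label{L:CS}
For all $p \in [0,1]$ and all integers $t \geq 1$ and $j,j' \geq 0$,
\[T_p(t+j+j',j)\,T_{1-p}(t+j+j',j') \leq w_t(j)\,w_t(j').\]
\end{lemma}

\begin{proof}
The left side is zero if $p \in \{0,1\}$, so let $0<p<1$. For functions $f$ and $g$ on $(0,\infty)$, write
\[B(f,g)=\iint_{x<y}x^{t-1}f(x)g(y)\,dx\,dy, \qquad I(f)=\int f(x)\,dx, \qquad J(f)=\int x^{t-1}f(x)\,dx.\]
The symmetric form $B(f,g)+B(g,f)$ has kernel $\min\{x,y\}^{t-1}$. This kernel is constant if $t=1$, and otherwise equals $\int_0^\infty(t-1)z^{t-2}1_{z<x}1_{z<y}\,dz$. So the form is positive semidefinite, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
B(f,g)B(g,f) \leq \tfrac14\bigl(B(f,g)+B(g,f)\bigr)^2 \leq B(f,f)B(g,g).
\end{equation}

Take $f(x)=x^{j'}e^{-px}$ and $g(x)=x^je^{-(1-p)x}$. Let successes and failures arrive as independent Poisson processes of rates $p$ and $1-p$. The times of the $(j'+1)$th and $(t+j')$th successes have densities proportional to $f(x)$ and $x^{t-1}f(x)$. The same holds for the $(j+1)$th and $(t+j)$th failures, with $g$ in place of $f$. There are at most $j$ failures among the first $t+j+j'$ arrivals exactly when the $(t+j')$th success precedes the $(j+1)$th failure. Using this and its counterpart with successes and failures exchanged, we have
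\[T_p(t+j+j',j)=\frac{B(f,g)}{J(f)I(g)} \qquad\text{and}\qquad T_{1-p}(t+j+j',j')=\frac{B(g,f)}{J(g)I(f)}.\]
The same argument for two processes of equal rate gives
\[w_t(j')=\frac{B(f,f)}{J(f)I(f)} \qquad\text{and}\qquad w_t(j)=\frac{B(g,g)}{J(g)I(g)}.\]
The result follows on dividing \eqref{E:CS} by $I(f)I(g)J(f)J(g)$.
\end{proof}

The next two lemmas allow us to balance the parameters of two families. Let $\overline w_{t,p}(j)=\max_{0 \leq i \leq j}w_{t,p}(i)$.

\begin{lemma}\label{L:logConcave}
The sequence $\overline w_{t,p}$ is log-concave, and $\overline w_{t,1/2}=w_t$.
\end{lemma}

\begin{proof}
Consider adding two trials to $t+2j$ trials and allowing one more failure. We gain the outcomes with $j+1$ failures followed by two successes, and lose those with $j$ failures followed by two failures. Hence
\[\frac{w_{t,p}(j+1)}{w_{t,p}(j)}-1=\frac{1-p}{R_j}\left(p\,\frac{t+j}{j+1}-(1-p)\right), \qquad\text{where}\quad R_j=\sum_{i=0}^j\prod_{h=1}^i\frac{p(j-h+1)}{(1-p)(t+j+h)}.\]
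Here $R_j$ increases with $j$ and the expression in parentheses does not. So the ratio $w_{t,p}(j+1)/w_{t,p}(j)$ is nonincreasing while it exceeds $1$, and once it is at most $1$ it remains so. This proves the first claim. The expression in parentheses is nonnegative when $p=\frac12$, which proves the second.
\end{proof}

\begin{lemma}\label{L:balance}
Let $v_1,\ldots,v_k$ be positive log-concave sequences indexed by the nonnegative integers, and let $\Psi(d)=\max\{\prod_av_a(i_a):\sum_ai_a \leq d\}$. If $\sum_a(j_a+j'_a) \leq e$, then
\[\prod_av_a(j_a)v_a(j'_a) \leq \Psi(\lfloor e/2 \rfloor)\,\Psi(\lceil e/2 \rceil).\]
\end{lemma}

\begin{proof}
Replacing $j_a$ and $j'_a$ by the floor and ceiling of their mean does not decrease the left side. For those $a$ with $j_a+j'_a$ odd, give the larger value to $j_a$ and to $j'_a$ alternately. Then $\sum_aj_a$ and $\sum_aj'_a$ differ by at most $1$, and the result follows.
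\end{proof}

\section{Reweighting}\label{S:reweight}

In this section we work in $\{0,1\}^n$ with a product measure $\mu$. The \emph{bias} of a coordinate is the probability that it equals $1$. A \emph{$t$-pair} is a pair $(\U,\D)$ consisting of an up-set and a down-set such that $d(x,y) \geq t$ for all $x \in \U$ and $y \in \D$. Its \emph{value} is $(\mu(\U),\mu(\D))$. A \emph{system} consists of a product measure $\mu$, a $t$-pair $(\U,\D)$ and an $s$-pair $(\U',\D')$. Its \emph{value} is
\[\bigl(\mu(\U \cap \D'),\ \mu(\D \cap \U')\bigr).\]
A point of $\mathbb R^2$ \emph{dominates} another if it is at least as large in both entries.

Our first goal is to separate the two pairs of a system.

\begin{lemma}\label{L:separate}
The value of any system on $\{0,1\}^n$ is dominated by the value of a system on $\{0,1\}^n$ whose two pairs depend on disjoint sets of coordinates.
\end{lemma}

\begin{proof}
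Suppose that both pairs depend on coordinate $i$. For $\mathcal S \subseteq \{0,1\}^n$ and $a \in \{0,1\}$, let $\mathcal S_a$ be the set of points that lie in $\mathcal S$ once their $i$th entry is set to $a$. Setting the $i$th entries of $x$ and $y$ to a common value cannot increase $d(x,y)$. So $(\U_a,\D_a)$ is a $t$-pair and $(\U'_a,\D'_a)$ is an $s$-pair. We say these are obtained by \emph{freezing} $i$. Freezing removes the dependence of a pair on $i$ and creates no new dependence. It therefore suffices to dominate the current value $P$ by freezing $i$ in at least one pair and changing the bias of $i$.

For $a,b \in \{0,1\}$ let
\[P_{ab}=(\alpha_{ab},\beta_{ab})=\bigl(\mu(\U_a \cap \D'_b),\ \mu(\D_a \cap \U'_b)\bigr).\]
These points do not depend on the bias of $i$, and $P$ lies on the segment from $P_{00}$ to $P_{11}$. By freezing $i$ in one pair and choosing its bias, we can obtain any point on a segment joining one of $P_{00},P_{11}$ to one of $P_{01},P_{10}$. By monotonicity, $\alpha_{00}$ and $\alpha_{11}$ both lie in $[\alpha_{01},\alpha_{10}]$. Furthermore,
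\begin{equation}\label{E:submodular}
P_{10}+P_{01}-P_{00}-P_{11}=\Bigl(\mu\bigl((\U_1 \setminus \U_0) \cap (\D'_0 \setminus \D'_1)\bigr),\ \mu\bigl((\D_0 \setminus \D_1) \cap (\U'_1 \setminus \U'_0)\bigr)\Bigr),
\end{equation}
and both entries of this vector are nonnegative.

If one of $P_{00},P_{11}$ dominates the other, then it dominates $P$ and we are done. Otherwise there is a linear function $L$ with positive coefficients such that $L(P_{00})=L(P_{11})=L(P)$. By \eqref{E:submodular}, we have $L(P_{10}) \geq L(P)$ or $L(P_{01}) \geq L(P)$. In the former case, join $P_{10}$ to whichever of $P_{00},P_{11}$ has the smaller first entry. In the latter, join $P_{01}$ to whichever has the larger first entry. The chosen segment contains a point $P'$ with the same first entry as $P$. Since $L(P') \geq L(P)$, this point dominates $P$.
\end{proof}

Next we deal with a single pair. The following lemma is a version of Harper's theorem on Hamming graphs \cite{Har}. We give a short proof of the form we need. As in Hoeffding's work on independent trials \cite{Hoe}, we vary two biases at a time.

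\begin{lemma}\label{L:onePair}
Suppose that a $t$-pair in $\{0,1\}^n$ has a value with both entries positive. Then its value is dominated by
\[\bigl(T_p(t+j+j',j),\ T_{1-p}(t+j+j',j')\bigr)\]
for some $p \in (0,1)$ and nonnegative integers $j,j'$ with $t+j+j' \leq n$.
\end{lemma}

\begin{proof}
The values of all $t$-pairs in dimension at most $n$, under all product measures, form a compact set. Choose a point $P$ of this set that dominates the given value and is dominated by no other point of the set. Realise $P$ by a $t$-pair $(\U,\D)$ in the least possible dimension $q$, with biases $p_1,\ldots,p_q$. Making a bias $0$ or $1$ produces a value that occurs in dimension $q-1$. Hence
\begin{equation}\label{E:interior}
\text{no choice of biases that includes a $0$ or a $1$ gives a value dominating $P$.}
\end{equation}
In particular, every point of $\{0,1\}^q$ has positive measure.

We will show that all the biases are equal and that $\U$ and $\D$ are invariant under permutations of the coordinates. This suffices. Indeed, $\U$ then consists of the points with at most $j$ zeros and $\D$ of the points with at most $j'$ ones, for some $j$ and $j'$. We must have $q-j-j' \geq t$, and equality holds by the choice of $P$. We may assume $q \geq 2$, and it is enough to consider coordinates $1$ and $2$.

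Changing their biases to $p_1+\epsilon_1$ and $p_2+\epsilon_2$ gives a value of the form
\[P(\epsilon_1,\epsilon_2)=P+\epsilon_1A_1+\epsilon_2A_2+\epsilon_1\epsilon_2C.\]
Each $A_i$ has nonnegative first entry and nonpositive second entry, and by \eqref{E:interior} neither entry is zero. If $A_1$ and $A_2$ were linearly independent, then a small change would increase both entries of $P$. So they are parallel. Thus there is an affine function $L$, whose linear part has positive coefficients, such that
\[L(P(\epsilon_1,\epsilon_2))=\omega\epsilon_1\epsilon_2\]
for some constant $\omega$. Note that a point $P'$ dominates $P$ if it has the same first entry as $P$ and $L(P') \geq 0$.

Suppose that $\omega \leq 0$, and move the two biases along the segments from $(1,p_2)$ to $(1,0)$ to $(p_1,0)$. Then $L \geq 0$ throughout. The first entry of the value starts above that of $P$ and ends below it. So some value on the way dominates $P$, contradicting \eqref{E:interior}. Hence we may scale $L$ so that $\omega=1$.

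Let $(\U_{ab},\D_{ab})$ be the $t$-pair in dimension $q-2$ obtained by fixing the first two coordinates to be $a$ and $b$, and let $P_{ab}$ be its value. Then
\begin{align*}
L(P_{00})&=p_1p_2, & L(P_{11})&=(1-p_1)(1-p_2),\\
L(P_{10})&=-(1-p_1)p_2, & L(P_{01})&=-p_1(1-p_2).
\end{align*}
Consider the four $t$-pairs
\[(\U_{10},\D_{10}),\quad (\U_{01},\D_{01}),\quad (\U_{10} \cup \U_{01},\D_{10} \cap \D_{01}),\quad (\U_{10} \cap \U_{01},\D_{10} \cup \D_{01}).\]
Call the values of the last two $P^+$ and $P^-$, so that $P^++P^-=P_{10}+P_{01}$. Replacing both the $10$ and the $01$ sections of $(\U,\D)$ by any one of these four pairs gives another $t$-pair. Monotonicity is clear. Two points in the replaced sections satisfy the distance condition because the replacement is a $t$-pair. The remaining conditions hold because $10$ and $01$ have the same distances to and from $00$, and the same distances to and from $11$.

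If the replacement has value $R$ and both coordinates are given bias $\theta$, then the new value is
\[\Gamma_R(\theta)=(1-\theta)^2P_{00}+2\theta(1-\theta)R+\theta^2P_{11}.\]
Putting $\gamma=\sqrt{p_1p_2(1-p_1)(1-p_2)}$, we have
\begin{equation}\label{E:square}
L(\Gamma_R(\theta))=\Bigl((1-\theta)\sqrt{p_1p_2}-\theta\sqrt{(1-p_1)(1-p_2)}\Bigr)^2+2\theta(1-\theta)\bigl(L(R)+\gamma\bigr).
\end{equation}
The first entry of $P$ lies strictly between those of $P_{00}$ and $P_{11}$. So it equals that of $\Gamma_R(\theta_R)$ for some $\theta_R \in (0,1)$. The choice of $P$ gives $L(\Gamma_R(\theta_R)) \leq 0$, and hence $L(R) \leq -\gamma$ for all four choices of $R$.

Since $L(P_{10})L(P_{01})=\gamma^2$, it follows that $L(P_{10})=L(P_{01})=-\gamma$. Therefore $p_1=p_2$. It also follows that $L(P^+)+L(P^-)=-2\gamma$, and so $L(P^+)=-\gamma$. Now \eqref{E:square} forces $\theta_{P^+}=p_1$ and $\Gamma_{P^+}(p_1)=P$. This says that $P^+=\frac12(P_{10}+P_{01})$. As every point has positive measure, we conclude that $\U_{10}=\U_{01}$ and $\D_{10}=\D_{01}$.
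\end{proof}

\section{Proof of Theorem~\ref{T:iso} and Corollary~\ref{C:normal}}\label{S:iso}

Write $\A\ua$ and $\A\da$ for the up-set and the down-set generated by $\A$.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:iso}}}]
If $\mu(\A)=0$ take $p=p'=0$, and if $\mu(\B)=0$ take $p=p'=1$. So assume that both measures are positive.

We first reduce to chains with two elements. For a fixed coordinate, $(\mu(\A),\mu(\B))$ is a convex combination of the corresponding points for the sections in that coordinate. It is dominated by a boundary point of their convex hull, and this is a convex combination of at most two of them. So we may change the measure on that chain to one supported on at most two elements. Doing this for every coordinate, we may assume that $\A,\B \subseteq \{0,1\}^n$.

Now $(\A\ua,\B\da)$ is a $t$-pair and $(\B\ua,\A\da)$ is an $s$-pair. They form a system whose value dominates $(\mu(\A),\mu(\B))$. By Lemma~\ref{L:separate}, we may pass to a system, with measure $\nu$ say, in which $(\U,\D)$ depends only on a set $Q$ of coordinates and $(\U',\D')$ only on $[n] \setminus Q$. By independence,
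\[\mu(\A) \leq \nu(\U)\nu(\D') \qquad\text{and}\qquad \mu(\B) \leq \nu(\D)\nu(\U').\]
Considering points that agree outside $Q$ shows that $(\U,\D)$ induces a $t$-pair on $\{0,1\}^Q$. Likewise $(\U',\D')$ induces an $s$-pair on the other coordinates. Applying Lemma~\ref{L:onePair} to each gives the required bounds.

For the last claim, take disjoint sets $Q$ and $Q'$ of $t+j+j'$ and $s+h+h'$ coordinates, with biases $p$ and $1-p'$ respectively. Let $\A$ consist of the points with at most $j$ zeros in $Q$ and at most $h$ ones in $Q'$. Let $\B$ consist of the points with at most $j'$ ones in $Q$ and at most $h'$ zeros in $Q'$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:normal}}}]
Suppose the families exist, and apply Theorem~\ref{T:iso}. Let $q=t+j+j'$ and let $Z$ be binomial with parameters $q$ and $p$. Then $T_p(q,j)=\Pr(Z \geq j'+t)$ and $T_{1-p}(q,j')=\Pr(Z \leq j')$ are both bounded away from zero. Comparing $Z$ with an independent copy gives
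\[q/4 \geq \operatorname{Var}Z \geq t^2\Pr(Z \geq j'+t)\Pr(Z \leq j')=\Omega(n).\]
The same holds for the other block. So along a subsequence $q/n \to \theta \in (0,1)$ and $\Pr(Z \leq j') \to \Phi(-x-\tau/\sqrt\theta)$ for some real $x$. Since $t/\sqrt{\operatorname{Var}Z} \geq 2\tau/\sqrt\theta-o(1)$, the central limit theorem gives
\[\Pr(Z \geq j'+t) \leq \Phi(x-\tau/\sqrt\theta)+o(1).\]
The other block has at most $n-q$ coordinates. Treating it in the same way gives the stated inequalities.

For the converse, use the construction above with $p=p'=\frac12$, $q=\lfloor\theta n\rfloor$, $q'=n-q$, $j=\lfloor\frac12(q-t+x\sqrt q)\rfloor$ and $h=\lfloor\frac12(q'-s+y\sqrt{q'})\rfloor$, where $q=|Q|$ and $q'=|Q'|$.
\end{proof}

\section{Proof of Theorem~\ref{T:product}}\label{S:product}

The upper bounds now follow quickly. For the lower bound in (ii) we need one further estimate.

\begin{lemma}\label{L:odd}
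If $t \geq 1$, $j \geq 0$ and $q=t+2j$, then
\[\binom{q+1}{\leq j}\binom{q+1}{\leq j+1} \geq \frac{q+2}{q+3}\binom{q}{\leq j}\binom{q+2}{\leq j+1}.\]
\end{lemma}

\begin{proof}
Let $K=\binom q{\leq j}$, $b=\binom qj$ and $b'=\binom q{j+1}$, so that $b'-b=\frac{t-1}{j+1}b$. The left side is $N'=(2K-b)(2K+b')$, and the product of binomial sums on the right is $N=K(4K+b'-b)$. The telescoping identity $(j+1)b'=\sum_{i=0}^j(q-2i)\binom qi$ gives
\[N-N'=\frac b{j+1}\bigl((j+1)b'-(t-1)K\bigr)=\frac b{j+1}\Biggl(2\sum_{i=0}^j\binom q{\leq i}-K\Biggr).\]
Partial sums of a log-concave sequence are log-concave, so $\binom q{\leq i} \leq K(1-b/K)^{j-i}$ for $i \leq j$. The last sum is therefore at most $K^2/b$. Also $\binom q{i-1}/\binom qi \leq \frac j{t+j+1}$ for $1 \leq i \leq j$, so $b/K \geq \frac{t+1}{t+j+1}$. Hence
\[\frac{N-N'}N \leq \frac{2K-b}{4(j+1)K+(t-1)b} \leq \frac{q+1}{(q+2)^2-1}=\frac1{q+3}.\qedhere\]
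\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:product}}}]
Let $e=n-t-s$ and $\Psi(d)=\max\{w_t(j)w_s(h):j+h \leq d\}$. By Lemma~\ref{L:logConcave}, the sequences $w_t$ and $w_s$ are nondecreasing and log-concave. In particular, $M(t+s+2d,t,s)=2^{t+s+2d}\Psi(d)$. If $\F$ and $\G$ are cross-$(t,s)$, then Theorem~\ref{T:iso} and Lemmas~\ref{L:CS} and~\ref{L:balance} give
\begin{equation}\label{E:upper}
4^{-n}|\F||\G| \leq w_t(j)w_t(j')w_s(h)w_s(h') \leq \Psi(\lfloor e/2 \rfloor)\,\Psi(\lceil e/2 \rceil),
\end{equation}
where $j+j'+h+h' \leq e$.\smallskip

\noindent\textbf{(i).} By \eqref{E:upper}, we have $c(n,t,s) \leq M(n,t,s)^2 \leq m(n,t,s)^2 \leq c(n,t,s)$.\smallskip

\noindent\textbf{(ii).} The upper bound is \eqref{E:upper}. For the lower bound, choose parameters attaining $M(n-1,t,s)$ and $M(n+1,t,s)$, and balance them as in the proof of Lemma~\ref{L:balance}. Complementing all sets exchanges $t$ and $s$, so we may assume that this gives
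\[M(n-1,t,s)M(n+1,t,s) \leq \binom q{\leq j}\binom{q+2}{\leq j+1}\binom{q'}{\leq h}^2,\]
where $q=t+2j$, $q'=s+2h$ and $q+q'=n-1$. Among the sets that contain at most $h$ of the last $q'$ elements, let $\F$ consist of those omitting at most $j$ elements of $[q+1]$, and $\G$ of those omitting at most $j+1$. These families are cross-$(t,s)$, and Lemma~\ref{L:odd} gives the bound because $q \geq r$.\smallskip

\noindent\textbf{(iii).} Let $e=2d+1$. Kleitman \cite{Kle} proved that a subfamily of $2^{[n]}$ whose symmetric differences all have size at most $2d+1<n$ has at most $2\binom{n-1}{\leq d}$ members. So $m(n,t,s)^2=O(n^{2d})$. Since $\max\{t,s\} \geq \frac12(n-e)$, we have $M(n-1,t,s)=\Omega(n^d)$ and $M(n+1,t,s)=\Omega(n^{d+1})$. Thus $c(n,t,s)=\Omega(n^{2d+1})$ by (ii).
\end{proof}

\section{Larger alphabets}\label{S:words}

Throughout this section $k \geq 3$. Here the separation of coordinates needs no change of measure. It comes instead from the following observation; a similar comparison of two exchanges is used by Pach and Tardos \cite{PacTar}.

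\begin{lemma}\label{L:exchange}
Let $\lambda,\lambda'>0$, and let $x,y \in [0,1]$ be not both zero. If $(1+\lambda x)(1-y) \leq 1$ and $(1-x)(1+\lambda'y) \leq 1$, then
\[x \geq \frac{\lambda\lambda'-1}{\lambda(\lambda'+1)}.\]
The conclusion is strict if the hypotheses are.
\end{lemma}

\begin{proof}
The hypotheses say that $y \geq \frac{\lambda x}{1+\lambda x}$ and $x \geq \frac{\lambda'y}{1+\lambda'y}$. So $x$ and $y$ are positive, and $\frac1x \leq 1+\frac1{\lambda'y} \leq 1+\frac1{\lambda'}+\frac1{\lambda\lambda'x}$.
\end{proof}

For an up-set $\U$ and an element $c$ of its ground set, let $\U^0=\{E:E \setminus \{c\} \in \U\}$ and $\U^1=\{E:E \cup \{c\} \in \U\}$. If $\U$ and $\V$ are cross-$t$-intersecting, then so are $\U^1$ and $\V^0$, and so are $\U^0$ and $\V^1$. Let $\mu$ now be the product measure with all biases $1/k$. The \emph{share} of a subfamily $\E$ of $\U$ is $\mu(\E)/\mu(\U)$.

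We need the solution for a single letter on ground sets of every size. We obtain it from the exchange arguments of Ahlswede and Khachatrian \cite{AhlKha1,AhlKha2}.

\begin{lemma}\label{L:oneLetter}
Let $1 \leq t \leq n$. If $\U,\V \subseteq 2^{[n]}$ are cross-$t$-intersecting, then
\[\mu(\U)\mu(\V) \leq T_{1/k}(t+j+j',j)\,T_{1/k}(t+j+j',j')\]
for some nonnegative integers $j,j'$ with $t+j+j' \leq n$.
\end{lemma}

\begin{proof}
Moon \cite{Moo} proved that if $k \geq 3$ and every word of $\F \subseteq [k]^n$ agrees somewhere with every word of $\G \subseteq [k]^n$, then $|\F||\G| \leq k^{2n-2}$. Applying this to the words whose positions carrying the letter $1$ form a member of $\U$, or of $\V$, gives the case $t=1$. So let $t \geq 2$.

Take a pair maximising $\mu(\U)\mu(\V)$ over all ground sets $[q]$ with $q \leq n$, and subject to this take $q$ least. Both families are up-sets. By the standard simultaneous shifting, we may assume that each is closed under replacing an element of a set by a smaller element not in the set. It suffices to show that both are invariant under all permutations of $[q]$.

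Fix $c \in [q]$, and let $x$ and $y$ be the shares of $\U \setminus \U^0$ and $\V \setminus \V^0$. Then $\mu(\U^1)=(1+(k-1)x)\mu(\U)$, and similarly for $\V$. By the minimality of $q$, the strict hypotheses of Lemma~\ref{L:exchange} hold with $\lambda=\lambda'=k-1$. So $x,y>\frac{k-2}{k-1}$. The members of $\U$ avoiding $c$ have share $\frac{k-1}k(1-x)$. Hence
\begin{equation}\label{E:avoid}
\text{in each family, the sets avoiding any given element have share less than $1/k$.}
\end{equation}

Suppose for a contradiction that, for some $1 \leq \ell<q$, both families are invariant under permutations of $[\ell]$ but $\U$, say, is not invariant under those of $[\ell+1]$. Call a member $E$ of either family \emph{loose} if $\ell+1 \notin E$ and replacing some element of $E \cap [\ell]$ by $\ell+1$ gives a set outside that family. Its \emph{type} is $|E \cap [\ell]|$. Then $\U$ has a loose set, of type $u$ say. Put $u'=\ell+t-u$.

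Add to $\U$ every set obtained by such a replacement from a loose set of type $u$, and delete from $\V$ its loose sets of type $u'$. We claim that the families remain cross-$t$-intersecting. Suppose that an added set $E^*$ meets some $E' \in \V$ in fewer than $t$ elements. For each $c \in [\ell] \setminus E^*$, the set $E=(E^* \setminus \{\ell+1\}) \cup \{c\}$ lies in $\U$. So $c \in E'$, $\ell+1 \notin E'$ and $|E \cap E'|=t$. In particular $[\ell] \subseteq E \cup E'$. Also $E \cap E' \subseteq [\ell]$, since a larger common element could be replaced in $E$ by $\ell+1$. Thus $|E' \cap [\ell]|=u'$. Finally, $E'$ is loose because $(E' \setminus \{c\}) \cup \{\ell+1\}$ meets $E$ in $t-1$ elements. This proves the claim.

By maximality, $\V$ has loose sets of type $u'$, and the same exchange is available with the roles of the families reversed. The added sets have $\binom\ell{u-1}/\binom\ell u$ times the measure of the loose sets they come from. So Lemma~\ref{L:exchange} applies with $\lambda=\frac u{\ell-u+1}$ and $\lambda'=\frac{u'}{\ell-u'+1}$. It shows that the two classes of loose sets have shares at least $\frac{t-1}u$ and $\frac{t-1}{u'}$. By \eqref{E:avoid}, we have $u,u' \geq k(t-1)+1$. As $q \geq \ell+1=u+u'-t+1$ and $k \geq 3$, this gives
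\begin{equation}\label{E:large}
q-t \geq 4t-3.
\end{equation}

By the minimality of $q$, there are $E \in \U$ and $E' \in \V$ with $|E \cap E'|=t$ and $q \in E \cap E'$. For any such sets, $E \setminus \{q\} \notin \U$ and $E' \setminus \{q\} \notin \V$. Moreover $E \cup E'=[q]$ by shifting, so $|E|+|E'|=q+t$. Fix one such pair, with sizes $i$ and $i'$. By symmetry we may assume that $i \leq i'$. Let
\[\E=\{E \in \U:|E|=i,\ E \setminus \{q\} \notin \U\} \quad\text{and}\quad \E'=\{E' \in \V:|E'|=i',\ E' \setminus \{q\} \notin \V\}.\]
We may add $\{E \setminus \{q\}:E \in \E\}$ to $\U$ while deleting $\E'$ from $\V$, or do the reverse. By Lemma~\ref{L:exchange}, the share of $\E$ is at least $\frac{k-2}{k-1}$.

Put $e=q-i$. Every $i$-subset or $(i+1)$-subset of $[q-1]$ that contains $E \setminus \{q\}$ for some $E \in \E$ lies in $\U$. By double counting, there are at least $\frac ei|\E|$ of the former and $\frac{e(e-1)}{i(i+1)}|\E|$ of the latter. So \eqref{E:avoid} implies
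\[\frac{k-2}{k-1}\cdot\frac ei\left(1+\frac{e-1}{(k-1)(i+1)}\right)<\frac1k.\]
However, $i \leq i'$ gives $i \leq e+t$ and $e \geq \frac12(q-t)$, so $e \geq 2t-1$ by \eqref{E:large}. Hence $\frac ei \geq \frac35$ and $\frac{e-1}{i+1} \geq \frac13$. The left side is then at least $\frac7{20}$ if $k=3$, and at least $\frac25$ if $k \geq 4$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:words}}}]
For a word $z$, let $z^{-1}(a)=\{i:z_i=a\}$. By taking the upward closure for each letter, we may write an optimal pair as
\[\F=\{z:z^{-1}(a) \in \U_a \text{ for all } a\}, \qquad \G=\{z:z^{-1}(a) \in \V_a \text{ for all } a\},\]
where $\U_a$ and $\V_a$ are cross-$t_a$-intersecting up-sets. Let $Q_a$ be the set of positions on which $\U_a$ or $\V_a$ depends. Choose the optimal pair and its representation so that $\sum_a|Q_a|$ is least.

Let $c \in Q_a$, and let $x$ be the proportion of $\F$ that is lost when $\U_a$ is replaced by $\U_a^0$. Each lost word has the letter $a$ in position $c$. Changing that letter in any of the $k-1$ possible ways gives a word that is gained when $\U_a$ is replaced by $\U_a^1$. Define $y$ similarly for $\G$. Replacing $(\U_a,\V_a)$ by $(\U_a^1,\V_a^0)$ or $(\U_a^0,\V_a^1)$ makes $Q_a$ smaller, so it must strictly decrease $|\F||\G|$. Lemma~\ref{L:exchange} now gives $x>\frac{k-2}{k-1} \geq \frac12$. So more than half of the words in $\F$ have $a$ in position $c$. It follows that the sets $Q_a$ are disjoint, and hence
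\[k^{-2n}|\F||\G|=\prod_a\mu(\U_a)\mu(\V_a).\]
Letters with $t_a=0$ contribute a factor of at most $1$. We give them empty blocks and ignore them from now on. Applying Lemma~\ref{L:oneLetter} on each remaining $Q_a$ shows that some block pair is optimal.

Now suppose that $n-\sum_at_a=2d$. Put $p=1/k$ and, for a fixed $t \geq 1$, write
\[W(j,j')=T_p(t+j+j',j)=p^{t+j'}\sum_{i=0}^j\binom{t+j'-1+i}i(1-p)^i.\]
The second expression counts the failures before the $(t+j')$th success. If $j \leq j'$, then $\binom{t+j'-1+i}i/\binom{t+j-1+i}i$ is nondecreasing in $i$. So $W(j,j')/W(j,j) \leq W(j',j')/W(j',j)$, that is,
\[W(j,j')W(j',j) \leq w_{t,p}(j)\,w_{t,p}(j').\]
An optimal block pair therefore satisfies $k^{-2n}|\F||\G| \leq \prod_a\overline w_{t_a,p}(j_a)\overline w_{t_a,p}(j'_a)$, where $\sum_a(j_a+j'_a) \leq 2d$. By Lemmas~\ref{L:logConcave} and~\ref{L:balance}, this is at most $\prod_aw_{t_a,p}(i_a)^2$ for some $i_a$ with sum at most $d$. That value is attained by the block pair with $j_a=j'_a=i_a$, in which $\F=\G$.
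\end{proof}

\section{Conclusion}\label{S:conc}

The proof of \eqref{E:upper} does not use the uniformity of the measure. So when $n-t-s$ is even, the uniform measure on $\{0,1\}^n$ gives the largest value of $\mu(\A)\mu(\B)$ among all products of $n$ finite chains and all product measures.

When $n-t-s$ is odd, Theorem~\ref{T:product} determines $c(n,t,s)$ only to within a factor of $\frac{r+3}{r+2}$. Reweighting alone cannot close this gap, because an optimal pair in Theorem~\ref{T:iso} may then need biases other than $\frac12$. It would be interesting to know whether the maximum is still attained by imposing the two conditions on disjoint sets of coordinates. For $k \geq 3$ the problem for two families is solved by Theorem~\ref{T:words}. The problem for one family remains open when $n-\sum_at_a$ is odd and $n$ lies below the range treated in \cite{FraKup2}.

\end{document}
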